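\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Minimum Dilation Triangulation of a Convex Polygon:\\ NP-Hardness and an Efficient Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A minimum dilation triangulation of a planar point set is a triangulation with the smallest possible stretch factor. We study the complexity of finding one for a set $S$ of $n$ points in convex position.
\begin{enumerate}
\item For every fixed rational $t$ with $1<t<\sqrt2$, it is NP-hard to decide whether $S$ has a triangulation of stretch factor at most $t$.
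\item For every $\eps>0$, a triangulation of $S$ whose stretch factor is within a factor $1+\eps$ of the minimum can be computed in $2^{O(\eps^{-7})}n^3$ time.
\end{enumerate}
\end{abstract}

\section{Introduction}

Consider a graph $G$ whose vertices form a finite point set $S$ in the plane and whose edges are straight segments, weighted by their Euclidean lengths. We write $|pq|$ for the distance between two points, and $|pq|_G$ for the length of a shortest path between them in $G$. The \emph{stretch factor}, or \emph{dilation}, of $G$ is the maximum of $|pq|_G/|pq|$ over all pairs of distinct points of $S$. If it is at most $t$, then $G$ is a \emph{$t$-spanner}; see~\cite{NS07} for background. We call $G$ \emph{plane} if no two of its edges cross. Adding edges never increases the stretch factor, so the smallest stretch factor of a plane graph on $S$, denoted by $\opt(S)$, is attained by a triangulation. This is a \emph{minimum dilation triangulation} of $S$.

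Most work on $\opt(S)$ concerns its worst-case value. Chew~\cite{Chew89} proved that $\opt(S)\leqslant2$. Xia~\cite{Xia13} obtained $1.998$ from the Delaunay triangulation, and a recent preprint of Mo, Cheng, and Ding~\cite{MCD26} lowers this to $1.5949$. Amani \emph{et al.}~\cite{Amani16} had earlier proved the bound $1.88$ for points in convex position. The best lower bounds come from convex polygons: $1.4308$ by Dumitrescu and Ghosh~\cite{DG16}, and then $1.44116$ by Fekete, Keldenich, and Perk~\cite{FKP25}.

The complexity of computing $\opt(S)$ appears as an open problem in the survey of Eppstein~\cite{Epp00}, and again in~\cite{FKP25,LT26}. Fekete \emph{et al.}~\cite{FKP25} give exact algorithms that work well in practice but have no polynomial time bound. NP-hardness is known for variants with a limited budget: spanning trees (Cheong, Haverkort, and Lee~\cite{CHL08}), graphs with a given number of edges (Giannopoulos \emph{et al.}~\cite{GKKKM10}), and spanners of given total weight (Carmi and Chaitman-Yerushalmi~\cite{CC12}).

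Convex position is where one would most expect a polynomial-time algorithm. For example, minimum weight triangulation is NP-hard in general~\cite{MR08}, but for a convex polygon it is solved by the dynamic program of Gilbert~\cite{Gil79} and Klincsek~\cite{Kli80}. That program does not extend to dilation, because the two sides of a chord interact through all the pairs that it separates. As far as we know, neither a polynomial-time algorithm nor a hardness proof was available for convex polygons, and the only approximation guarantees were those implied by the worst-case bounds above.

We show that the convex case is NP-hard and that it has an efficient polynomial-time approximation scheme. Both results grow out of an idea of Biniaz \emph{et al.}~\cite{BBDGMS17}, who used it to build plane spanners of degree~3. They cut a convex polygon into two chains of small stretch factor and join the chains recursively by closest pairs. A pair on opposite chains is then served by a path that follows one chain, crosses one \emph{rung}, and follows the other chain.

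In Section~\ref{hard-section} we design two chains for which every second closest-pair rung is forced. Between consecutive forced rungs, only one of the chains can be shortcut, and this choice encodes \textsc{Partition}. The layout, with two mirror-image arms and gadgets of geometrically growing size, resembles the reduction for trees in~\cite{CHL08}. There the choice is enforced by the number of edges; here it has to come from crossings alone. In Section~\ref{scheme-section} we cut the polygon into a bounded number of almost straight chains and use chain--rung--chain paths to dispose of most pairs. What remains near any vertex is a bounded number of constraints, which a dynamic program can carry across a chord.

\section{Preliminaries}
\label{prelim-section}

A set is in \emph{convex position} if each of its points is a corner of its convex hull. Every triangulation of such a set contains all hull edges. A \emph{chain} is a polygonal path. Once $t$ is fixed, $E(p,q)$ denotes the ellipse $\{z:|pz|+|zq|\leqslant t|pq|\}$. The first observation follows from the triangle inequality and is a standard tool in this area~\cite{KM05,FKP25,LT26}.

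\begin{observation}
\label{ellipse-obs}
A path from $p$ to $q$ of length at most $t|pq|$ lies in $E(p,q)$. In particular, if $p$ and $q$ are the only points of $S$ in $E(p,q)$, then $pq$ is an edge of every $t$-spanner of $S$.
\end{observation}

In convex position, a segment between two points on opposite sides of the line through $a$ and $b$ crosses the segment $ab$. This gives the second observation.

\begin{observation}
\label{separate-obs}
Let $ab$ be an edge of a plane graph on a set in convex position. Every path between two vertices on opposite sides of the line through $a$ and $b$ visits $a$ or $b$.
\end{observation}

\begin{lemma}
\label{flat-lemma}
If the directions of the edges of a chain lie in an interval of length $\alpha<\pi$, then the stretch factor of the chain is at most $1/\cos(\alpha/2)$.
\end{lemma}
\begin{proof}
Project a subchain onto the middle direction of the interval. Each edge advances by at least $\cos(\alpha/2)$ times its length, and the total advance is at most the distance between the endpoints.
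\end{proof}

\section{Hardness for Points in Convex Position}
\label{hard-section}

Throughout this section $t$ is a fixed rational number with $1<t<\sqrt2$. In Section~\ref{double-section} we describe a family of convex double chains and determine exactly which of them have a plane $t$-spanner. In Section~\ref{reduction-section} we encode \textsc{Partition} in this family.

\subsection{Spanners for Symmetric Double Chains}
\label{double-section}

A prime denotes reflection in the $x$-axis. The building block is a trapezoid with the following properties, which are verified in Appendix~\ref{app}.

\begin{lemma}
\label{gadget-lemma}
There is a rational $r\in(0,1)$ such that the points $a=(r,r)$ and $b=(1,1)$ satisfy
\begin{align}
|ab|+|ba'|&>t|aa'|,\label{g1}\\
|ba|+|aa'|+|a'b'|&>t|bb'|,\label{g2}\\
|ba|+|ab'|&<t|bb'|,\label{g3}\\
|ba|+|aa'|&<t|ba'|.\label{g4}
\end{align}
\end{lemma}

Let $R$ be a large integer and $\eta\leqslant1/10$ a small positive rational; both are fixed in Lemma~\ref{constants-lemma}. For $N\geqslant1$, consider a chain
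\[
C=(a_1,b_1,a_2,b_2,\dots,a_N,b_N,a_{N+1})
\]
in which $a_i$ has $x$-coordinate $rR^i$, the point $b_i$ has $x$-coordinate $R^i$, and $a_1$ lies on the line $y=x$. We require the slopes of the edges to be strictly decreasing and to lie in $[1-\eta,1]$. Hence every vertex $(x,y)$ of $C$ satisfies $(1-\eta)x\leqslant y\leqslant x$. Put $X=rR^{N+1}$, and let $q=(x_q,0)$ with $x_q\geqslant2X$. The set $S$ formed by $q$ and the vertices of $C$ and $C'$ is in convex position. We call it a \emph{symmetric double chain}.

\emph{Stage} $i$ consists of $a_i,b_i,a_i',b_i'$, and stage $N+1$ consists of $a_{N+1},a_{N+1}'$. The segments $a_ia_i'$ are the \emph{rungs}. (The closest-pair recursion of~\cite{BBDGMS17} would join $C$ and $C'$ by all the segments $a_ia_i'$ and $b_ib_i'$.) For a vertex $v$ of $C$, let $\lambda(v)$ be the length of the path that follows $C$ from $v$ to $a_{N+1}$ and then goes straight to $q$. Define the \emph{deficit} $\Delta$ and the \emph{gains} $g_1,\dots,g_N$ by
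\[
\Delta=\lambda(a_1)-t|a_1q|,\qquad g_i=|a_ib_i|+|b_ia_{i+1}|-|a_ia_{i+1}|.
\]
Thus the hull path from $a_1$ to $q$ is too long by $\Delta$, and the chord $a_ia_{i+1}$ shortens it by $g_i$. Finally, let $\kappa=(1-t/\sqrt2)/2$, so that $0<\kappa<1$. The next lemma is proved in Subsection~\ref{constants-section}.

\begin{lemma}
\label{constants-lemma}
One can choose $R$ and $\eta$, depending only on $t$, so that every symmetric double chain has the following properties and their mirror images.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} The $x$-coordinates along $C$ start at $1$ or more and increase by at least $1$ in each step. The stretch factor of $C$ is at most $t$.
\item\label{P2} The only points of $S$ in $E(a_i,a_i')$ are $a_i$ and $a_i'$, for $1\leqslant i\leqslant N+1$.
\item\label{P3} For $1\leqslant i\leqslant N$, Inequalities~\eqref{g2}--\eqref{g4} hold for $a=a_i$ and $b=b_i$. Moreover, $|b_ia_{i+1}|>t|b_ib_i'|$.
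\item\label{P4} Let $u\in C$ be in stage $i$ and let $v'\in C'$ be in a later stage. The path that follows $C$ from $u$ to $a_i$, crosses the rung, and follows $C'$ to $v'$ has length at most $t|uv'|$.
\item\label{P5} Every vertex $v\neq a_1$ of $C$ satisfies $t|vq|-\lambda(v)\geqslant\kappa-\Delta$.
\item\label{P6} If $x_q=2X$, then $\Delta>1$. If $x_q=3X/(t-1)$, then $\Delta<0$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{double-thr}
Let $S$ be a symmetric double chain with $0\leqslant\Delta\leqslant\kappa$ and $\sum_ig_i\leqslant1/4$. Then $S$ has a plane $t$-spanner if and only if there is a set $I\subseteq\{1,\dots,N\}$ with
\[
\sum_{i\in I}g_i\geqslant\Delta\qquad\text{and}\qquad\sum_{i\notin I}g_i\geqslant\Delta .
\]
\end{theorem}
\begin{proof}
Suppose that $I$ exists. Let $G$ contain the hull edges and the rungs. For $i\in I$, add $a_ia_{i+1}$ and $a_ib_i'$. For $i\notin I$, add their mirror images instead. The rungs cut the hull into $N$ hexagons and one triangle, and each hexagon receives two chords with a common endpoint. Thus $G$ is plane. We check all pairs, up to reflection.
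\begin{itemize}
\item Two vertices of the same chain are served by~\ref{P1}.
\item Two vertices on opposite chains and in different stages are served by~\ref{P4}.
\item Consider two vertices on opposite chains in the same stage $i$. The pair $(a_i,a_i')$ is an edge. For the other pairs we may assume that $i\in I$. Then $(a_i,b_i')$ is an edge, and by~\ref{P3} the paths $(b_i,a_i,b_i')$ and $(b_i,a_i,a_i')$ are short enough.
\item A pair $(v,q)$ with $v\in C$ and $v\neq a_1$ is served by the hull, by~\ref{P5}.
\item Finally, $|a_1q|_G\leqslant\lambda(a_1)-\sum_{i\in I}g_i\leqslant t|a_1q|$. The pair $(a_1',q)$ uses the complement of $I$ in the same way.
\end{itemize}

Conversely, let $G$ be a plane $t$-spanner of $S$. By~\ref{P2} and Observation~\ref{ellipse-obs}, $G$ contains every rung. Put
\[
I=\{i:a_ia_{i+1}\in G\},\qquad I'=\{i:a_i'a_{i+1}'\in G\}.
\]
We first show that these sets are disjoint. Suppose that $i$ is in both. Since $G$ is plane, $b_i$ has no neighbors other than $a_i$ and $a_{i+1}$, and likewise for $b_i'$. So a path from $b_i$ to $b_i'$ either uses one of the edges $b_ia_{i+1}$ and $b_i'a_{i+1}'$, or it starts with $b_ia_i$ and ends with $a_i'b_i'$. By~\ref{P3}, it is longer than $t|b_ib_i'|$ in both cases, a contradiction.

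Now let $P$ be a shortest path in $G$ from $a_1$ to $q$. Its length satisfies
\begin{equation}
\label{Pupper}
|P|\leqslant t|a_1q|=\lambda(a_1)-\Delta .
\end{equation}
By Observation~\ref{separate-obs}, $P$ visits an endpoint of every rung, and its first visits to the rungs occur from left to right.

We claim that $P$ avoids $C'$. Otherwise it has an edge $uv'$ with $u,v\in C$. Write $u=(x_u,y_u)$ and $v=(x_v,y_v)$. Both points are within distance $\sqrt2\max\{x_u,x_v\}$ of the origin, so
\[
|uv'|-|uv|=\frac{4y_uy_v}{|uv'|+|uv|}\geqslant\frac{4(1-\eta)^2x_ux_v}{4\sqrt2\max\{x_u,x_v\}}\geqslant\frac12 .
\]
Replace every vertex of $P$ on $C'$ by its mirror image. No segment of $P$ gets longer, and one gets shorter by at least $1/2$. The resulting polygonal walk visits $a_1,\dots,a_{N+1},q$ in this order, so its length is at least $\lambda(a_1)-\sum_ig_i$. Therefore $|P|\geqslant\lambda(a_1)+1/4$, which contradicts~\eqref{Pupper}.

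Hence $P$ visits $a_1,\dots,a_{N+1}$ in this order. Since $P$ is simple and avoids $C'$, Observation~\ref{separate-obs} shows that the only vertex it can visit between $a_i$ and $a_{i+1}$ is $b_i$. It must visit $b_i$ if $i\notin I$. So $|P|\geqslant\lambda(a_1)-\sum_{i\in I}g_i$, and~\eqref{Pupper} gives $\sum_{i\in I}g_i\geqslant\Delta$. By symmetry $\sum_{i\in I'}g_i\geqslant\Delta$. As $I'$ is contained in the complement of $I$ and the gains are positive, $I$ is the required set.
\end{proof}

\subsection{Reduction from Partition}
\label{reduction-section}

\begin{theorem}
\label{hard-thr}
For every fixed rational $t$ with $1<t<\sqrt2$, it is NP-hard to decide whether $\opt(S)\leqslant t$ for a set $S$ of points with rational coordinates in convex position.
\end{theorem}
\begin{proof}
An instance of \textsc{Partition} consists of positive integers $c_1,\dots,c_N$ with an even sum $2B$, and asks for a subset with sum $B$. This problem is NP-complete~\cite{GJ79}. Set
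\[
\mu=\frac{\eta}{2N},\qquad \gamma=\frac{\kappa\mu^2}{64B}.
\]
We construct a symmetric double chain with
\begin{equation}
\label{targets}
|g_i-\gamma c_i|\leqslant\frac{\gamma}{8N}\quad(1\leqslant i\leqslant N),\qquad
\Bigl|\Delta-\gamma\Bigl(B-\frac12\Bigr)\Bigr|\leqslant\frac{\gamma}{8}.
\end{equation}

Give the edge $a_ib_i$ the slope $s_i=1-2(i-1)\mu$, and give $b_ia_{i+1}$ the slope $s_i-\mu_i$, where $0<\mu_i\leqslant\mu$. These slopes are strictly decreasing and lie in $[1-\eta,1]$. The gain $g_i$ depends only on $\mu_i$. It is continuous, and it vanishes at $\mu_i=0$. At $\mu_i=\mu$, the chain turns at $b_i$ by an angle $\psi\in[\mu/2,\mu]$. With $\ell_1=|a_ib_i|\geqslant1$ and $\ell_2=|b_ia_{i+1}|\geqslant1$, the law of cosines then gives
\[
g_i=\frac{2\ell_1\ell_2(1-\cos\psi)}{\ell_1+\ell_2+|a_ia_{i+1}|}\geqslant\frac{1-\cos\psi}{2}\geqslant\frac{\psi^2}{8}\geqslant\frac{\mu^2}{32}>\gamma c_i .
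\]
So $g_i$ takes the value $\gamma c_i$ for some $\mu_i\in(0,\mu)$. Once $C$ is fixed, \ref{P6} shows that $\Delta$ takes the value $\gamma(B-1/2)\in(0,1)$ for some $x_q$ between $2X$ and $3X/(t-1)$.

We find rational values satisfying~\eqref{targets} by bisection, first for each $\mu_i$ and then for $x_q$. At a midpoint, evaluate the function to within a quarter of the allowed error. Stop if the computed value is within half of the allowed error of the target. Otherwise we know on which side of the target the true value lies, and we halve the interval. Each function is a signed sum of $O(N)$ square roots of rationals, and its Lipschitz constant and the length of its interval are $2^{O(N)}$. Thus $O(N+\log B)$ steps suffice, each taking polynomial time. The resulting $4N+3$ points have rational coordinates of polynomial bit length.

By~\eqref{targets} we have $0<\Delta\leqslant\gamma B\leqslant\kappa$ and $\sum_ig_i\leqslant3\gamma B\leqslant1/4$, so Theorem~\ref{double-thr} applies. Consider any set $J$ of indices. If $\sum_{i\in J}c_i\geqslant B$, then $\sum_{i\in J}g_i\geqslant\gamma(B-1/8)>\Delta$. If $\sum_{i\in J}c_i\leqslant B-1$, then $\sum_{i\in J}g_i\leqslant\gamma(B-7/8)<\Delta$. Hence $\opt(S)\leqslant t$ if and only if some set and its complement both have $c$-sum at least $B$, that is, exactly $B$.
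\end{proof}

\subsubsection{Proof of Lemma~\ref{constants-lemma}}
\label{constants-section}

We show that each property holds when $R$ is large enough and $\eta$ is small enough. None of the estimates depends on $N$ or $i$.

The edge directions of $C$ lie in $[\pi/4-\eta,\pi/4]$, so by Lemma~\ref{flat-lemma} its stretch factor is at most $1/\cos(\eta/2)$, which tends to $1$. The first $x$-coordinate is $rR$, and consecutive ones differ by at least $\min\{(1-r)R,(rR-1)R\}$. This gives~\ref{P1}.

For \ref{P2}--\ref{P4}, scale the plane by $R^{-i}$. The points of stage $i$ are then within distance $\eta$ of the corresponding points of Lemma~\ref{gadget-lemma}. The points of earlier stages are within distance $\sqrt2/R$ of the origin. If $i\leqslant N$, then $q$ and the points of later stages have $x$-coordinate at least $rR$. Property~\ref{P3} follows because \eqref{g2}--\eqref{g4} are strict and $|b_ia_{i+1}|\geqslant rR-1$.

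For \ref{P2}, we compare $|a_iz|+|za_i'|$ with $t|a_ia_i'|$, which is at most $2tr$.
\begin{itemize}
\item If $z$ is in an earlier stage, the sum tends to $2\sqrt2\,r>2tr$.
\item If $z$ is $b_i$ or $b_i'$, the sum is the larger quantity, by the strict Inequality~\eqref{g1}.
\item If $i\leqslant N$ and $z$ is $q$ or in a later stage, the sum is at least $2(rR-r)$.
\item If $i=N+1$ and $z=q$, write $a_i=(r,y)$ with $y\leqslant r$. As $q$ has $x$-coordinate at least $2r$, the sum is at least $2\sqrt2\,y=\sqrt2\,|a_ia_i'|$.
\end{itemize}

In \ref{P4}, any two points of stage $i$ are at distance less than $3$. So the path has length at most $6+(|uv'|+3)/\cos(\eta/2)$, whereas $|uv'|\geqslant rR-1$. This upper bound, divided by $|uv'|$, tends to $1$.

We now return to the original scale. For~\ref{P5}, move a point $p$ along $C$ at unit speed, starting at $a_1$. It moves at an angle of at least $\pi/4-\eta$ above the positive $x$-direction, while $q$ lies below it and to its right. Hence $|pq|$ decreases at rate at most $\cos(\pi/4-\eta)$. The remaining path length $\lambda(p)$ decreases at rate $1$. So $t|pq|-\lambda(p)$ increases at rate at least $1-t\cos(\pi/4-\eta)$, which is at least $\kappa$ for small $\eta$. Its initial value is $-\Delta$, and the first edge has length at least $1$.

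For~\ref{P6}, first let $x_q=2X$. Then $|a_1q|\leqslant2X$, and therefore
\[
\frac{\Delta}{X}\geqslant\frac{|a_1a_{N+1}|+|a_{N+1}q|}{X}-2t .
\]
The right-hand side tends to $2\sqrt2-2t>0$, and $X\geqslant rR^2$ is large, so $\Delta>1$. Now let $x_q=3X/(t-1)$. The length of $C$ is at most $\sqrt2X$, and we have $|a_{N+1}q|\leqslant x_q$ and $|a_1q|\geqslant x_q-X$. Thus $\Delta\leqslant(\sqrt2+t)X-(t-1)x_q<0$. \qed

\section{An Approximation Scheme for Points in Convex Position}
\label{scheme-section}

In this section $S$ is any set of $n\geqslant3$ points in convex position. Running times count arithmetic operations, including rounding to an integer and to a power of two. No comparison involves more than three square roots, so for rational input the bit complexity is larger only by a factor polynomial in the bit length of the coordinates and of $\eps$.

\begin{theorem}
\label{scheme-thr}
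For every $\eps\in(0,1)$, a triangulation of $S$ with stretch factor at most $(1+\eps)\opt(S)$ can be computed in $2^{O(\eps^{-7})}n^3$ time.
\end{theorem}

\noindent We derive this from an approximate decision procedure, whose correctness is proved in Section~\ref{dp-section}.

\begin{theorem}
\label{decide-thr}
Let $1\leqslant t\leqslant2$ and $0<\eps\leqslant1/100$. In $2^{O(\eps^{-7})}n^3$ time one can either compute a triangulation of $S$ with stretch factor at most $t+30\eps$, or report correctly that $\opt(S)>t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{scheme-thr}]
Let $\eps'=1/\lceil100/\eps\rceil$. Apply Theorem~\ref{decide-thr} with parameter $\eps'$ to $t=1,1+\eps',\dots,2$, and stop at the first triangulation returned. Every finite point set has a plane $2$-spanner~\cite{Chew89}, so we stop at a value $t\leqslant\opt(S)+\eps'$. The stretch factor is at most $\opt(S)+31\eps'\leqslant(1+\eps)\opt(S)$.
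\end{proof}

From now on, $t$ and $\eps$ are as in Theorem~\ref{decide-thr}.

\subsection{Flat Chains and Tests}

Let $m=\lceil\eps^{-1/2}\rceil$, $k=8m$, and $\delta=\eps/k$. The vectors $(\pm m,\pm j)$ and $(\pm j,\pm m)$, for $0\leqslant j\leqslant m$, divide the set of directions into $k$ half-open sectors. Each sector lies in a quadrant and has angle at most $\sqrt\eps$. Traverse the hull counterclockwise, and assign each point of $S$ to the sector of its outgoing edge. The points assigned to one sector are consecutive, so this partitions $S$ into at most $k$ hull chains. We call them \emph{flat chains}. By Lemma~\ref{flat-lemma}, each has stretch factor at most $1+\eps$.

Consider distinct points $p$ and $q$ on flat chains $A$ and $B$, respectively. The pair $\{p,q\}$ is \emph{easy} if there is a point $z\in S\cap E(p,q)$ such that each of $A$ and $B$ has a vertex within distance $\eps|pq|$ of $z$. Otherwise it is \emph{hard}. An easy pair has a good chain--rung--chain path, and the rung is so short that it need not be an edge.

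\begin{lemma}
\label{easy-lemma}
Let $\{p,q\}$ be easy. Let $T$ be a triangulation of $S$ in which $|ab|_T\leqslant3|ab|$ whenever $|ab|<|pq|$. Then $|pq|_T\leqslant(t+11\eps)|pq|$.
\end{lemma}
\begin{proof}
Put $D=|pq|$, and let $a\in A$ and $b\in B$ be within distance $\eps D$ of $z$. Then $|ab|\leqslant2\eps D$ and $|pa|+|bq|\leqslant(t+2\eps)D$. Follow $A$ from $p$ to $a$, take a shortest path to $b$, and follow $B$ to $q$. The total length is at most $(1+\eps)(t+2\eps)D+6\eps D\leqslant(t+11\eps)D$.
\end{proof}

We group the hard pairs by length and position, as is done with well-separated pairs when a stretch factor is to be estimated~\cite{NS00}. The \emph{level} of $\{p,q\}$ is the integer $\ell$ with $2^\ell\leqslant|pq|<2^{\ell+1}$. For each $\ell$, fix an axis-parallel grid with half-open cells of side $u_\ell=\delta2^\ell$. A \emph{piece} of level $\ell$ is a non-empty set consisting of the vertices of one flat chain in one cell. Two points of a piece are at distance at most $\sqrt2\,u_\ell$, and the hull path between them along their chain has length at most $2u_\ell$.

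\begin{observation}
\label{pieces-obs}
A disk of radius $4\cdot2^\ell$ meets $O(1/\delta)$ pieces of level $\ell$.
\end{observation}
\begin{proof}
The disk is covered by a block of $O(1/\delta)$ rows and columns of cells. The flat chains form four sequences of points, one for each quadrant of directions, and each sequence is monotone in both coordinates. Within the block, each sequence changes cell $O(1/\delta)$ times. It changes chain at most $k\leqslant1/\delta$ times.
\end{proof}

Two hard pairs are \emph{equivalent} if they have the same level $\ell$ and join the same two pieces of level $\ell$. Select one pair from each equivalence class and call it a \emph{test}. The next lemma is the reason why the dynamic program is efficient. Its bound does not depend on the number of different levels in $S$.

\begin{lemma}
\label{few-lemma}
There is a number $h=O(k\delta^{-2}\log(1/\eps))$ such that each $z\in S$ lies in $E(p,q)$ for at most $h$ tests $\{p,q\}$.
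\end{lemma}
\begin{proof}
For a flat chain $A$, let $\rho_A$ be the distance from $z$ to the closest vertex of $A$. Let $\{p,q\}$ be a test with $z\in E(p,q)$, and put $D=|pq|$. Both $p$ and $q$ are within distance $2D$ of $z$. Since the pair is hard, the chain $A$ of one of them has $\rho_A>\eps D$. Therefore
\[
\rho_A/2\leqslant D<\rho_A/\eps .
\]
For each of the at most $k$ chains, this leaves $O(\log(1/\eps))$ possible levels. At level $\ell$, both $p$ and $q$ are within distance $4\cdot2^\ell$ of $z$. By Observation~\ref{pieces-obs} there are $O(\delta^{-2})$ pairs of pieces to choose from, and each has at most one test of level $\ell$.
\end{proof}

\subsection{Patterns}

Fix a test $\tau=\{p,q\}$ of level $\ell$, and write $D=|pq|$ and $u=u_\ell$. Note that $ku\leqslant\eps D$. Let $\PP_\tau$ be the set of pieces of level $\ell$ that have a point in $E(p,q)$. By Observation~\ref{pieces-obs}, it has $O(1/\delta)$ members. Choose a representative point in each of them. For $Y,Z\in\PP_\tau$, let $w(Y,Z)$ be the distance between their representatives, rounded up to a multiple of $u$. Then
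\begin{equation}
\label{weights}
|yz|-3u\leqslant w(Y,Z)\leqslant|yz|+4u\qquad\text{for all }y\in Y,\ z\in Z .
\end{equation}

Let $F$ be a set of segments with endpoints in $S$. Its \emph{pattern} for $\tau$ is the set of pairs of pieces in $\PP_\tau$ that are joined by a segment of $F$. There are $2^{O(\delta^{-2})}$ possible patterns, and the pattern of a union is the union of the patterns. A pattern is \emph{good} if there is a sequence $Y_0,\dots,Y_s$ in $\PP_\tau$, with $s\leqslant2k$, $p\in Y_0$, and $q\in Y_s$, such that
\begin{enumerate}[label=(\roman*)]
\item any two consecutive pieces belong to the same flat chain or form a pair of the pattern, and
\item $\sum_{j=1}^{s}w(Y_{j-1},Y_j)\leqslant(t+8\eps)D$.
\end{enumerate}
The Bellman--Ford algorithm checks this in time polynomial in $1/\eps$.

\begin{lemma}
\label{complete-lemma}
If $F$ contains a path from $p$ to $q$ of length at most $tD$, then the pattern of $F$ is good.
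\end{lemma}
\begin{proof}
All vertices of the path lie in $E(p,q)$, so their pieces are in $\PP_\tau$. Start at $p$ and jump to the last vertex of the path that lies on the current flat chain. If this vertex is not $q$, follow the next edge of the path and repeat. No chain is entered twice, so we make at most $2k$ steps. By the triangle inequality, their Euclidean lengths sum to at most $tD$. The corresponding pieces satisfy~(i), and by~\eqref{weights} their total weight is at most $tD+8ku\leqslant(t+8\eps)D$.
\end{proof}

\begin{lemma}
\label{sound-lemma}
If a triangulation $T$ of $S$ contains a set of edges whose pattern is good, then $|\tilde p\tilde q|_T\leqslant(t+30\eps)|\tilde p\tilde q|$ for every hard pair $\{\tilde p,\tilde q\}$ equivalent to $\tau$.
\end{lemma}
\begin{proof}
We connect the representatives of consecutive pieces $Y,Z$ of the sequence. If they are on the same flat chain, that chain provides a path of length at most $(1+\eps)w(Y,Z)$. Otherwise $T$ has an edge $yz$ with $y\in Y$ and $z\in Z$. By~\eqref{weights}, this edge and two hull paths form a path of length at most $w(Y,Z)+7u$. Reaching $\tilde p$ and $\tilde q$ from the first and last representatives costs at most $4u$. Hence
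\[
|\tilde p\tilde q|_T\leqslant(1+\eps)(t+8\eps)D+14ku+4u\leqslant(t+26\eps)D .
\]
The pair $\{\tilde p,\tilde q\}$ has level $\ell$ and $k\geqslant8$, so $D\leqslant|\tilde p\tilde q|+3u\leqslant(1+\eps)|\tilde p\tilde q|$. Finally, $(t+26\eps)(1+\eps)\leqslant t+30\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{decide-thr}}
\label{dp-section}

Let $v_1,\dots,v_n$ be the points of $S$ in counterclockwise order. For $i<j$, let $Q_{ij}$ be the polygon with vertices $v_i,\dots,v_j$; it is a single edge if $j=i+1$. A test is \emph{closed} in $Q_{ij}$ if both of its points are vertices of $Q_{ij}$. It is \emph{open} in $Q_{ij}$ if its segment crosses $v_iv_j$ at a point interior to both segments. The segment $v_iv_j$ is \emph{admissible} if $E(p,q)$ contains $v_i$ or $v_j$ for every test $\{p,q\}$ that crosses it. By Lemma~\ref{few-lemma}, an admissible segment is crossed by at most $2h$ tests.

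For a triangulation $T$ of $Q_{ij}$ and a test $\tau=\{p,q\}$, define $F_\tau(T)$ as follows. If $pq$ is an edge of $T$, then $F_\tau(T)=\{pq\}$. Otherwise $F_\tau(T)$ consists of the edges of those triangles of $T$ whose interior meets $pq$. We call $T$ \emph{valid} if all its edges are admissible and $F_\tau(T)$ has a good pattern for every test $\tau$ that is closed in $Q_{ij}$.

\begin{lemma}
\label{valid-lemma}
Let $T$ be a triangulation of $S$. If $T$ is a $t$-spanner, then it is valid. If $T$ is valid, then it is a $(t+30\eps)$-spanner.
\end{lemma}
\begin{proof}
Suppose that $T$ is a $t$-spanner. Its edges are admissible by Observations~\ref{ellipse-obs} and~\ref{separate-obs}. Let $\tau=\{p,q\}$ be a test. By Lemma~\ref{complete-lemma}, it suffices to show that $F_\tau(T)$ contains a shortest path of $T$ from $p$ to $q$. This is clear if $pq$ is an edge. Otherwise the triangles whose interior meets $pq$ form a convex polygon with vertices in $S$. A simple path that leaves this polygon through one endpoint of a side must return through the other, by Observation~\ref{separate-obs}, and the side itself is shorter. So a shortest path stays in the polygon and uses only edges of $F_\tau(T)$.

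Now suppose that $T$ is valid. We prove that $|pq|_T\leqslant(t+30\eps)|pq|$ by induction on $|pq|$. For a hard pair this is Lemma~\ref{sound-lemma}. For an easy pair it follows from Lemma~\ref{easy-lemma}, whose hypothesis holds by induction because $t+30\eps\leqslant3$.
\end{proof}

It remains to find a valid triangulation of $Q_{1n}$, or to detect that there is none. The \emph{signature} of a valid triangulation $T$ of $Q_{ij}$ lists the pattern of $F_\tau(T)$ for every test $\tau$ that is open in $Q_{ij}$. We have $k=O(\eps^{-1/2})$ and $1/\delta=O(\eps^{-3/2})$, so the number of signatures of $Q_{ij}$ is at most
\[
2^{O(h\delta^{-2})}=2^{O(\eps^{-6.5}\log(1/\eps))}=2^{O(\eps^{-7})}.
\]

If $j>i+1$, then a triangulation $T$ of $Q_{ij}$ consists of a triangle $v_iv_cv_j$, a triangulation $T_1$ of $Q_{ic}$, and a triangulation $T_2$ of $Q_{cj}$. Consider a test $\tau$ that is open or closed in $Q_{ij}$. There are three cases.
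\begin{itemize}
\item The test is closed in $Q_{ic}$ or in $Q_{cj}$. Then $F_\tau(T)$ equals $F_\tau(T_1)$ or $F_\tau(T_2)$, respectively.
\item The test is $\{v_i,v_j\}$. Then its pattern is good, by Lemma~\ref{complete-lemma}.
\item The test meets the interior of the triangle, and so crosses one of its sides. Then $F_\tau(T)$ consists of the three sides, of $F_\tau(T_1)$ if $\tau$ is open in $Q_{ic}$, and of $F_\tau(T_2)$ if $\tau$ is open in $Q_{cj}$.
\end{itemize}
Consequently, $T$ is valid if and only if $T_1$ and $T_2$ are valid, $v_iv_j$ is admissible, and the closed tests of the third kind have good patterns. The last condition and the signature of $T$ are determined by $i,c,j$ and the signatures of $T_1$ and $T_2$. This justifies the following algorithm.

\begin{algorithm}[H]
\caption{\textsc{ValidTriangulation}$(S,t,\eps)$}
\textbf{Input:} Points $v_1,\dots,v_n$ in convex position, and the parameters $t$ and $\eps$.\\
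\textbf{Output:} A valid triangulation, or a report that there is none.
\begin{algorithmic}[1]
\State compute the tests, and for every admissible segment the list of tests that cross it
\State $M_{ij}\gets\{\text{the empty signature}\}$ if $j=i+1$, and $M_{ij}\gets\emptyset$ otherwise
\For{each admissible $v_iv_j$ with $j>i+1$, in increasing order of $j-i$}
  \For{each $c$ with $i<c<j$, each $\sigma_1\in M_{ic}$, and each $\sigma_2\in M_{cj}$}
    \State compute the patterns of the tests that cross a side of $v_iv_cv_j$
    \If{these patterns are good for all such tests that are closed in $Q_{ij}$}
      \State insert the resulting signature into $M_{ij}$, with pointers to $\sigma_1$ and $\sigma_2$
    \EndIf
  \EndFor
\EndFor
\State \Return the triangulation given by the pointers if $M_{1n}\neq\emptyset$, and ``none'' otherwise
\end{algorithmic}
\end{algorithm}

By induction on $j-i$, the table $M_{ij}$ holds exactly the signatures of the valid triangulations of $Q_{ij}$. Each signature is stored once. Patterns are combined by set union, so no rounding error accumulates during the recursion. By Lemma~\ref{valid-lemma}, a returned triangulation has stretch factor at most $t+30\eps$, and the answer ``none'' implies $\opt(S)>t$.

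The distances from every point to the closest vertex of every flat chain can be computed in $O(n^2+kn)$ time. After that, deciding whether a pair is easy takes $O(n)$ time. Each test contains its own points in its ellipse, so there are at most $hn$ tests by Lemma~\ref{few-lemma}. Hence line~1, including the sets $\PP_\tau$, takes $n^3\eps^{-O(1)}$ time. The loops consider $O(n^3)$ triangles and $2^{O(\eps^{-7})}$ pairs of signatures for each. Every such pair involves at most $6h$ tests and is processed in $\eps^{-O(1)}$ time. The total is $2^{O(\eps^{-7})}n^3$. \qed

\section{Final Remarks}

The ratio of the largest to the smallest distance in our reduction is exponential in the number of points. Theorem~\ref{hard-thr} therefore gives NP-hardness only in the weak sense, and it does not exclude an approximation scheme for convex polygons whose running time is polynomial in $1/\eps$. We leave this question open. We also do not claim membership in NP, since checking a stretch factor exactly requires comparing long sums of square roots.

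The condition $t<\sqrt2$ is needed in our construction to force the rungs. By the bounds in~\cite{MCD26,FKP25}, every convex polygon has a plane $t$-spanner for $t\geqslant1.5949$, while some have none for $t<1.44116$. It would be interesting to know whether the decision problem remains hard all the way up to the value at which it becomes trivial.

\appendix
\section{Proof of Inequalities~\eqref{g1}--\eqref{g4}}
\label{app}

Put $\beta=\sqrt2-1$ and $f(r)=\sqrt2-\beta r$. For $0<r<1$ we have $|ab|=\sqrt2(1-r)$, $|aa'|=2r$, and $|bb'|=2$. Hence
\[
|ba|+|aa'|+|a'b'|=2f(r),
\]
and~\eqref{g2} is equivalent to $t<f(r)$. The function $f$ decreases from $\sqrt2$ to $1$ on $[0,1]$, so $f(r_0)=t$ for a unique $r_0\in(0,1)$. We show that the other three inequalities hold strictly at $r=r_0$. By continuity, any rational $r$ slightly smaller than $r_0$ then satisfies all four.

\begin{enumerate}
\item For~\eqref{g1}, note that $|ab|+|ba'|=|ba|+|ab'|\geqslant|bb'|=2$. On the other hand, $t|aa'|=2rf(r)<2$, because $1-rf(r)=(1-r)(1-\beta r)>0$.

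\item For~\eqref{g3}, the points $a,a',b'$ are not collinear, so
\[
|ba|+|ab'|<|ba|+|aa'|+|a'b'|=2f(r)=t|bb'|.
\]

\item For~\eqref{g4}, we have $|ba|+|aa'|=\sqrt2(1+\beta r)$. Comparing $y$-coordinates gives $|ba'|\geqslant1+r$. Therefore
\[
t|ba'|-|ba|-|aa'|\geqslant(1+r)f(r)-\sqrt2(1+\beta r)=\beta r(1-r)>0 .
\]
\end{enumerate}

\end{document}
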